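# Untwisting nested two-way transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-way transducers and copyless streaming string transducers compute the same functions. Beyond linear growth the two models come apart. Nesting two-way transducers gives the polyblind (or comparison-free) functions, allowing copies of variables gives the HDT0L functions, and neither class contains the other. We show that both membership problems between these classes are decidable, and that an equivalent machine can be constructed when one exists. Such results were previously known for unary outputs. Our proofs extend the notion of inversion, introduced for one-way definability of two-way transducers, to outputs with unbounded periods.

## I. Introduction

A basic question about a transducer is whether it really has to move back and forth over its input. For outputs of linear size this is well understood. A single pass always suffices if partial outputs may be kept in variables, since two-way transducers are equivalent to copyless streaming string transducers [1]. Without variables, it is decidable whether a single pass suffices [11].

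Both models have natural extensions to longer outputs. One can let two-way transducers call each other as subroutines, each call starting afresh on the input. This gives the *polyblind* functions of Nguyễn, Noûs and Pradic [16], a subclass of the polyregular functions [5]. One can also let a streaming transducer copy its variables. This gives the HDT0L functions [13], which are also the functions of marble transducers [10]. We call them *streamable*.

These two classes are incomparable [16], which raises two membership problems:

* Can a given program with nested, independent scans be evaluated in one pass?
* Can a given one-pass program be written with nested, independent scans?

Nguyễn, Noûs and Pradic asked whether being polyblind is decidable for polyregular functions. Douéneau-Tabot studied the membership problems between the polyregular, marble and blind models for *unary* outputs [7], [8]. There, every polyregular function is streamable, so the first problem is trivial. The second is the main theorem of [8]. To our knowledge, both problems were open for larger output alphabets.

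We solve both, for arbitrary alphabets and arbitrary nesting depth. The question of [16] for polyregular functions that are not streamable remains open.

The guiding idea is due to Baschenis, Gauwin, Muscholl and Puppis [2]. They call *inversion* a pair of idempotent loops that produce output in the wrong order. They show by pumping that an inversion in a one-way definable transducer has periodic output, and they use Simon's theorem to turn this into a construction. In our setting, an inversion is a loop that calls a subroutine whose result depends on input not yet read. The period can no longer be bounded. We show instead that it is *determined by the input already read*, and that this is enough for streaming. The resulting structure theorem is also the main tool for the converse problem.

*Related work.* Several membership problems for these models are decided by the growth rate of the output [6], [9], [10], [16]. That criterion does not help here, because both classes contain functions of every polynomial degree. Idempotent updates of copyless transducers are pumped in a similar way in [12]. Where [2] uses Saarela's theorem [17] to pass from many iterations of a loop to none, we use subword counts [15], which also handle nested iterations. We use the unary theorem of [8] as a black box, and we borrow a construction of Bell and Smertnig [3].

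*Overview.* Section II fixes notation and Section III states the results. Section IV collects the pumping tools, and Section V proves that inversions are periodic. Sections VI and VII solve the two problems. The appendix contains three deferred proofs.

## II. Preliminaries

**Words.** For a non-empty word $w$, let $[w]$ be the conjugacy class of its primitive root. Let $\mathrm{Fact}(\rho)$ be the set of factors of $\rho^\omega$. A set of words is *periodic with root* $\rho$ if $\rho$ is primitive and the set is contained in $\mathrm{Fact}(\rho)$. A function is periodic if its image is.

We use Fine and Wilf's theorem [14] in this form: if $\rho,\rho'$ are primitive and $\mathrm{Fact}(\rho)\cap\mathrm{Fact}(\rho')$ contains a word of length $|\rho|+|\rho'|$, then $[\rho]=[\rho']$. Also, two words of $\mathrm{Fact}(\rho)$ that overlap in at least $|\rho|$ letters combine into a word of $\mathrm{Fact}(\rho)$.

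**Transducers.** Functions are partial, with regular domains, and $\Gamma$ is the output alphabet. A *streaming string transducer* (SST) is a deterministic one-way automaton with finitely many variables. A transition replaces each variable by a concatenation of variables and letters, and one more such concatenation gives the output. The functions computed by SSTs are *streamable*. If no update uses a variable twice, the SST is *copyless* and its function is *regular*.

A *blind transducer* is a list $T_1,\dots,T_m$ of regular functions, its *components*. The output alphabet of $T_i$ is $\Gamma\cup\{\xi_{i+1},\dots,\xi_m\}$, and the $\xi_j$ are called *parameters*. An input $w$ defines a morphism $g_w$ that fixes $\Gamma$ and satisfies $g_w(\xi_i)=g_w(T_i(w))$. The transducer computes $w\mapsto g_w(\xi_1)$, and such a function is *polyblind*.

*Polyregular* functions are defined by the same nesting, except that each call receives the input with the calling position marked. A function with unary output is *numerical*, and we identify its values with their lengths.

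We use the following facts, all of which are effective.

* **F1** [5], [16]. Regular, polyblind and polyregular functions are closed under composition. Polyregular functions preserve regular languages under inverse image. These three classes and the streamable functions are closed under concatenation, regular case distinction, and precomposition with rational functions.
* **F2** [6], [10]. A streamable function is polyregular iff it has polynomial growth. A polyregular function is regular iff it has linear growth. Both conditions are decidable.
* **F3** [13]. Equivalence of SSTs is decidable.
* **F4** [8]. The polyregular numerical functions are the $\mathbb N$-rational series of polynomial growth, so they are streamable. The polyblind ones are the sums of products of regular ones. A polyregular numerical function is polyblind iff it is *repetitive*, and this is decidable.

Repetitiveness asks that the function take equal values on certain pairs of pumped words, for all pumping exponents divisible by a suitable constant. It is therefore preserved by linear combinations. Call a function *blind* if it is a $\mathbb Q$-linear combination of polyblind numerical functions. Then:

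* **F5.** A polyregular numerical function that is blind is polyblind.

The last fact is immediate from the definitions.

* **F6.** If $v\mapsto W(v)\in(A\cup\Gamma)^*$ and $u\mapsto h_u(a)\in\Gamma^*$, for each $a\in A$, are streamable, then so is $u\#v\mapsto h_u(W(v))$. The same holds for polyblind functions.

**Normalization.** Inputs are enclosed in end markers. We set aside the regular set of inputs with empty output.

Let $\nu$ be a morphism into a finite monoid that maps only $\varepsilon$ to $1$. The graph $G_\nu$ has pairs $(p,q)$ of monoid elements as vertices, and an $a$-labelled edge from $(p,\nu(a)q)$ to $(p\nu(a),q)$. Each word labels a unique path from a vertex $(1,q)$ to a vertex $(p,1)$. We identify the word with this path.

For a fine enough $\nu$, an SST can be presented on the part of $G_\nu$ used by its domain. Each vertex carries a set of variables. Each edge carries a substitution that expresses the variables of its target in terms of letters and variables of its source. A vertex knows which variables are empty and which will not reach the output. We discard those, and so assume:

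> **(N)** No variable has an empty image, and every variable of the source occurs in some image.

A path $y$ induces a substitution $\sigma_y$, with $\sigma_{yy'}=\sigma_y\circ\sigma_{y'}$.

A blind transducer is presented in the same way, by running copyless SSTs for its components in parallel on disjoint variables. We omit parameters with empty value, and components that are not called, directly or indirectly, from $T_1$. These are regular properties of the input, so every vertex knows them. Thus each remaining $g_w(\xi_i)$ is a non-empty factor of the output.

## III. Blind transducers vs streaming transducers

**Example 1.** The polyblind function $u\#v\mapsto u^{|v|}$ is streamable: store $u$, then append it to the output once per letter of $v$. The polyblind function $a^n\mapsto(a^nb)^n$ is not streamable [16]. Its outer scan needs the word $a^n$ before that word has been read.

The function $u\#v\mapsto (u^{|v|})^{|v|}$ has the same defect, yet it is streamable. After reading $u$, put $X=Y=u$ and $Z=\varepsilon$. On each letter of $v$, apply $Z:=ZY$ and $Y:=YXX$. This works because the output has root $u$, which is unbounded but known in time.

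**Example 2.** On input $u\#a^{n_1}b\cdots a^{n_k}b$, an SST can compute $u^A$ and $u^B$, where $A=\sum_{i<j}n_in_j$ and $B=\sum_{i\le j}n_in_j$. The output $u^Au^B$ is polyblind, since $A+B=(\sum_i n_i)^2$. The output $u^A\#u^B$ is not, since $B-A=\sum_i n_i^2$ is not polyblind [8]. So the answer depends on which periodic factors of the output merge.

Our results are the following.

**Theorem 1.** *Given a blind transducer, one can decide whether its function is streamable, and if so construct an equivalent SST.*

**Theorem 2.** *Given an SST, one can decide whether its function is polyblind, and if so construct an equivalent blind transducer.*

Theorem 1 is proved in Sections V and VI, together with a machine-independent characterization. Theorem 2 is proved in Section VII.

## IV. Loops and pumping

**Types and schemes.** The *type* of a path $y$ consists of its endpoints and an abstraction of $\sigma_y$.

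* For a blind transducer, we replace each maximal variable-free factor in $\sigma_y$ by the set of letters and parameters it contains.
* For a general SST, we record only which variables occur in the image of which.

With a zero added, types form a finite semigroup. A *loop* is a path of idempotent type.

A *scheme* is a sequence $(E_1,\dots,E_r)$ of *zones*. Each zone is a single edge or the set of all loops of one type, and $y_1\cdots y_r$ must be an input for all $y_z\in E_z$.

**Lemma 3.** *For each $K\ge1$ one can compute finitely many schemes that cover all inputs. Their loop zones can be ranked so that each loop zone $E$ has two* flanks. *These are sequences of zones immediately to its left and right, made of edges and loop zones of higher rank, whose content is always a product of $K$ loops from $E$.*

*Proof.* By Simon's theorem [18], every input has a factorization tree of bounded height in which a node with more than two children has all its children of one idempotent type. Process the tree from the root. At a node with more than $2K$ children, recurse into the first $K$ and the last $K$ children. The remaining children together form a loop zone, ranked by the depth of the node. At any other node, recurse into all children. The number of zones is bounded, so finitely many schemes arise. ∎

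A rational function can choose a scheme for each input and mark its zones. By F1, a function is thus streamable, or polyblind, iff it is so on each of these schemes, with $(y_1,\dots,y_r)$ written with separators.

**Pieces and traces.** Let $E$ be the set of loops of one type in a blind transducer. A *piece* of $y\in E$ is a maximal non-empty variable-free factor of some $\sigma_y(X)$. The type fixes where the pieces sit and which symbols they contain. So we view a piece as a regular function $\pi$ on $E$.

Every variable occurs in the image of exactly one variable, and this defines an idempotent map. Its fixed points are called *persistent*. If $X$ is not persistent, then $\sigma_y(X)$ contains no variable. If $Y$ is persistent, then $\sigma_y(Y)=l_Y(y)\,Y\,r_Y(y)$, and $l_Y(y),r_Y(y)$ contain no persistent variable. The *traces* of a pair $y,y'\in E$ are the non-empty words among
$$\sigma_{y'}(l_Y(y))\;\sigma_y(l_Y(y'))\qquad\text{and}\qquad \sigma_y(r_Y(y'))\;\sigma_{y'}(r_Y(y)).$$
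Exchanging $y$ and $y'$ replaces each trace by a conjugate.

**Lemma 4.** *Let $uyv$ be an input, let $y,y'\in E$, and let $w_n=uy(y'y)^nv$ for $n\ge0$.*

1. *Every piece of $y$ is a factor of a trace of $(y,y')$ from the same component.*
2. *$T_i(w_n)$ is a fixed concatenation of symbols and $n$-th powers of traces, in which every trace of component $i$ appears.*

*Proof.* The pieces of $\sigma_y(Y)$ lie in $l_Y(y)$ or $r_Y(y)$. A non-persistent $X$ occurs in some $l_Y(y')$ or $r_Y(y')$. This gives 1.

After reading $y$, a non-persistent $X$ has value $\sigma_y(X)$. Reading $y'y$ restores that value and puts the two displayed words around $Y$. By (N), they reach the output of the component. This gives 2. ∎

**Polynomial sequences.** For an element $g$ of a free group, let $\binom g a$ be the coefficient of the word $a$ in its Magnus expansion, which maps each letter $b$ to $1+b$. If $g$ is a word, this counts the occurrences of $a$ as a scattered subword [15]. A sequence $(g_n)_{n\ge0}$ is *polynomial* if each $\binom{g_n}a$ is a polynomial in $n$.

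**Lemma 5.**

1. *Polynomial sequences are closed under product, inverse, and powers with a polynomial exponent. If $g_{n+1}=l_ng_nr_n$ with $(l_n),(r_n)$ polynomial, then $(g_n)$ is polynomial.*
2. *Let $(A_n),(B_n)$ be polynomial sequences of words. Each of the following holds either for all $n$ or for only finitely many:*
   * *$|A_n|\le c$, for a fixed $c$;*
   * *$A_n\in\mathrm{Fact}(\rho)$, for a fixed $\rho$;*
   * *$[A_n]=[B_n]$, assuming that all these words are non-empty.*

*Proof.* Products are clear. For powers and inverses, use $g^p=\sum_j\binom pj(g-1)^j$, where only $j\le|a|$ contributes to the coefficient of $a$. For the recurrence, $\binom{g_{n+1}}a-\binom{g_n}a$ involves coefficients of $g_n$ only on shorter words. So we conclude by induction on $|a|$.

For 2, the length $|A_n|$ is a polynomial, which settles the first case. Two polynomial sequences that agree infinitely often agree everywhere. Moreover, $A\in\mathrm{Fact}(\rho)$ iff $\rho'A=A\rho''$ for some conjugates $\rho',\rho''$ of $\rho$. There are finitely many such pairs, which settles the second case.

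Finally, $[A]=[B]$ iff $A^{|B|}$ and $B^{|A|}$ are conjugate. Let $C_a(w)$ be the sum of $\binom w{a'}$ over the distinct conjugates $a'$ of $a$. It is invariant under conjugation of $w$. Conversely, words with the same values $C_a$ have the same length and are conjugate, as one sees by taking $a=w$. So the third condition is a system of polynomial identities in $n$. ∎

By Lemmas 4 and 5 and downward induction on components, $g_{w_n}(t)$ is polynomial for every fixed word $t$.

**Rearranging periodic outputs.** The next two statements are proved in the appendix. The first is a Parikh-style rearrangement.

**Lemma 6.** *For each finite directed graph there is a regular function $\gamma\mapsto\gamma^\circ$ on paths that preserves the endpoints and the multiset of edges. On each class of a finite regular partition,*
$$\gamma^\circ=\gamma_0\,c_1^{n_1(\gamma)}\gamma_1\cdots c_k^{n_k(\gamma)}\gamma_k$$
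*with fixed paths $\gamma_i,c_i$ and regular numerical functions $n_i$.*

**Proposition 7.** *Given a polyregular $W:L\to A^*$, one can compute a number $\ell$, a finite set $\mathcal E$ of equations between words of $A^*$, and a function $\widetilde W$ on $L$, with the following properties for every non-erasing morphism $h$.*

1. *$\widetilde W(v)$ is a permutation of $W(v)$. On each class of a finite regular partition it has the form $s_0c_1^{N_1(v)}s_1\cdots c_k^{N_k(v)}s_k$, with fixed words $s_i,c_i$ and polyregular $N_i$. In particular, $\widetilde W$ is streamable.*
2. *If $h\circ W$ is periodic with root $\rho$, then $h$ satisfies $\mathcal E$, and $|h(d)|\ge|\rho|$ for every factor $d$ of length $\ell$ of a word in $W(L)$.*
3. *If $h$ satisfies $\mathcal E$, then $h\circ\widetilde W=h\circ W$.*

Item 2 also shows that one can decide whether an unbounded polyregular function is periodic. It leaves finitely many candidate roots, and each can be tested by F1.

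## V. Inversions and periods

Fix a blind transducer computing $f$, and a scheme. On this scheme, each $T_i(w)$ is a fixed concatenation of letters, parameters and pieces $\pi(y_z)$. The *value* of a piece is $g_w(\pi(y_z))$.

The parameters and pieces in the concatenation for $T_i$ are *below* $\xi_i$. The parameters occurring in a piece are *below* that piece. We close this relation under transitivity.

Let $\mathrm{last}(\xi)$ be the largest $z$ such that a piece of zone $z$ is below $\xi$, or $0$ if there is none. The value of $\xi$ depends only on the zones up to $\mathrm{last}(\xi)$.

**Definition 8.** An *inversion* is a piece $\pi$ of some zone $z$ together with a parameter $\xi$ occurring in $\pi$ such that $\mathrm{last}(\xi)\ge z$. We then call $\pi$ *inverted*. A piece is *periodic from* $a$ if, whenever $y_1,\dots,y_{a-1}$ are fixed, the set of its values is periodic.

The only property of streamable functions that we need is the following. It is witnessed by the contents of the variables after reading $u$.

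> **(O)** There is a number $r$ such that one can associate words $R_1(u),\dots,R_r(u)$ with each $u$, and a number $k(v)$ with each $v$, so that $f(uv)$, if defined, is a concatenation of at most $k(v)$ letters and words $R_j(u)$.

**Proposition 9.** *If $f$ satisfies (O), then every inverted piece of a zone $z$ is periodic from $z$.*

The proof rests on two lemmas. The first says that pumping one loop creates high powers of only a few roots.

**Lemma 10.** *Let $y$ be a loop and $w_n=uy^{2n+1}v$. There is a number $e$ such that, for all $n$ and all primitive $\rho$, if $\rho^e$ is a factor of $f(w_n)$, then $[\rho]=[g_{w_n}(t)]$ for some trace $t$ of $(y,y)$.*

*Proof.* By Lemma 4, $f(w_n)$ is given by a fixed expression built from letters, concatenations, and $n$-th powers of words $g_{w_n}(t)$. We find $e$ by induction on the expression.

For a letter, take $e=2$. If $e$ works for $A$ and $e'$ works for $B$, then $e+e'$ works for $AB$.

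Suppose that $e$ works for $A=g_{w_n}(t)$, and let $\rho^{2e+1}$ be a factor of $A^n$. If $|\rho^{2e}|\ge|A|$, then $[\rho]=[A]$ by Fine and Wilf. Otherwise $\rho^{2e}$ is a factor of $AA$, which is the previous case. ∎

**Lemma 11.** *Assume (O). Fix $u$, a loop $y$, and a trace $t$ of $(y,y)$. As $v$ ranges over the paths such that $uyv$ is an input, $[g_{uyv}(t)]$ takes finitely many values.*

*Proof.* Let $s$ be the number of traces of $(y,y)$. Take any $v_1,\dots,v_M$ with $M>rs$, and let $e$ be the largest of the constants that Lemma 10 gives for them. Put $u_n=uy^{2n+1}$ and $U_{i,n}=g_{u_nv_i}(t)$.

The word $U_{i,n}^{\,n}$ is a factor of $f(u_nv_i)$, and (O) cuts $f(u_nv_i)$ into at most $k(v_i)$ parts. So for large $n$, one part $R_j(u_n)$ contains $U_{i,n}^{\,e}$.

More than $s$ indices $i$ share the same $j$. The word $R_j(u_n)$ is a factor of the output for one of these indices. By Lemma 10, two of them have the same class $[U_{i,n}]$.

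Some pair of indices arises in this way for infinitely many $n$. By Lemma 5, their classes also agree for $n=0$. Hence there are at most $rs$ classes. ∎

*Proof of Proposition 9.* Let $(\pi,\xi)$ be an inversion in zone $z$, and fix $u=y_1\cdots y_{z-1}$.

Among $\xi$ and the parameters below it, consider those whose own concatenation contains a piece of a zone $z'\ge z$. Choose such a $\xi_i$ with the largest index, and such a $z'$. For $x,x'\in E_{z'}$, let $\tau(x,x')$ be the trace that contains this piece.

By the choice of $i$, every parameter $\xi'$ in $\tau(x,x')$ has $\mathrm{last}(\xi')<z$. So the word $V(x,x')=g_w(\tau(x,x'))$ is the same for all inputs $w$ of the scheme that begin with $u$.

Let $w$ be such an input, with content $y$ in zone $z$ and content $x$ in zone $z'$. Let $t$ be a trace of $(y,y)$ that contains $\pi(y)$. We claim that
$$[g_w(t)]=[V(x,x')]\qquad\text{for every }x'\in E_{z'}. \tag{1}$$

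Obtain $w_m$ from $w$ by replacing $x$ with $x(x'x)^m$. Every $w_m$ begins with $uy$, even when $z'=z$. By Lemma 11, the roots of the words $g_{w_m}(t)$ have bounded length. Each of these words contains the value of $\xi_i$, and hence contains $V(x,x')^m$. By Fine and Wilf, $[g_{w_m}(t)]=[V(x,x')]$ for all large $m$. Lemma 5 gives the same for $m=0$, which is (1).

By (1), the class $[V(x,x')]$ does not depend on $x'$. It is also symmetric in $x,x'$, so it is constant. Let $\rho$ be a word in this class. For every $w$ as above, the value of $\pi$ is a factor of $g_w(t)$, and so belongs to $\mathrm{Fact}(\rho)$. ∎

## VI. Streaming definability

**Theorem 12.** *For a blind transducer computing $f$, the following are equivalent, and decidable.*

* **P1)** *$f$ is streamable.*
* **P2)** *$f$ satisfies (O).*
* **P3)** *In every scheme, each inverted piece of a zone $z$ is periodic from $z$.*

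We have seen that P1 implies P2 and that P2 implies P3. It remains to give an algorithm that either builds an SST or shows that P3 fails. This also proves Theorem 1.

**Finding where a period is determined.** Inversions can overlap, so an inverted piece may have to be treated from an earlier zone on.

**Lemma 13.** *For each inverted piece $\pi$ of a zone $z$, one can compute $a\le z$ such that:*

1. *the pieces below $\pi$ that lie in zones before $a$ have values depending only on $y_1,\dots,y_{a-1}$;*
2. *if P3 holds, then $\pi$ is periodic from $a$.*

*Proof.* Start with $a=z$. Suppose that some piece $\pi'$ below $\pi$ lies in a zone $z'<a$ and contains a parameter $\xi'$ with $\mathrm{last}(\xi')\ge a$. Then replace $a$ by $z'$, and repeat. Item 1 holds when this stops.

Assume P3. We check that each step preserves item 2. The piece $\pi'$ is inverted, so fixing $y_1,\dots,y_{z'-1}$ gives a root $\rho'$ for its values. Any choice of $y_{z'},\dots,y_{a-1}$ then gives a root $\rho$ for the values of $\pi$.

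Pumping zone $\mathrm{last}(\xi')$ changes neither root. It makes the value of $\pi'$ arbitrarily long, and this value is a factor of the value of $\pi$. Hence $[\rho]=[\rho']$, and $\pi$ is periodic from $z'$. ∎

**Constructing the SST.** Fix one of the schemes of Lemma 3. We build an SST for the value of each piece, treating the components in the order $T_m,\dots,T_1$. The value of a parameter is a concatenation of values already treated.

A streamable function that depends only on the first few zones is also streamable as a function of those zones alone: complete the input with a fixed suffix.

Let $\pi$ be a piece of zone $z$. If $\pi$ is not inverted, its parameters depend only on zones before $z$. Since $\pi$ is a regular function of $y_z$, its value is streamable by F6.

If $\pi$ is inverted, take $a$ from Lemma 13. Expand $\pi(y_z)$ by recursively replacing each parameter with its concatenation, and each piece of a zone $\ge a$ with its word. The result is a word $W(y_a,\dots,y_r)$ over the alphabet consisting of $\Gamma$ and the pieces below $\pi$ in zones before $a$. The function $W$ is polyblind.

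The value of $\pi$ is $h(W(y_a,\dots,y_r))$, where $h$ maps each remaining piece to its value. By Lemma 13 and induction, these values are streamable functions of $y_1,\dots,y_{a-1}$.

Apply Proposition 7 to $W$. For each equation in $\mathcal E$, the images of its two sides under $h$ are streamable functions of $y_1,\dots,y_{a-1}$. Test them for equivalence by F3.

* If a test fails, then $\pi$ is not periodic from $a$, so P3 fails.
* If all tests succeed, the value of $\pi$ is $h(\widetilde W(y_a,\dots,y_r))$, which is streamable by F6.

If no test fails on any scheme, we obtain an SST for $f$. This proves Theorems 12 and 1. ∎

## VII. Definability by blind transducers

Now let $f$ be given by an SST in normal form. Polyblind functions have polynomial growth, so by F2 we may assume that $f$ does. Let $K$ bound the number of variables at a vertex, and fix a scheme from Lemma 3. We will replace the substitutions of its loop zones, one zone at a time, by polyblind ones.

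**Loops with copies.** Let $E$ be a loop zone. For $y\in E$, the relation "$X$ occurs in $\sigma_y(X')$" is independent of $y$ and transitive. Write $X\prec X'$ if it holds and $X\ne X'$. Call $Y$ *persistent* if it occurs in $\sigma_y(Y)$.

A persistent $Y$ occurs there only once, since otherwise $y^n$ would give exponential output. The relation $\prec$ is acyclic, since a cycle through $X$ would make $X$ occur twice in $\sigma_{yy}(X)$. By (N) and transitivity, every variable occurs in the image of a persistent one.

Write $\sigma_y(Y)=l_Y(y)\,Y\,r_Y(y)$ for persistent $Y$, and call $l_Y,r_Y$ the *sides*. We have
$$l_Y(yy')=\sigma_y(l_Y(y'))\;l_Y(y), \tag{2}$$
and symmetrically for $r_Y$. In particular, the length of a side is superadditive.

In this section, the *pieces* are the sides and the functions $y\mapsto\sigma_y(X)$ for non-persistent $X$. They are polyregular by F1 and F2. A function is *light* if it has linear growth, and *heavy* otherwise. Light pieces are regular.

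**Contexts.** We maintain for each zone a *stage*: a streamable function from the content of the zone to substitutions that satisfy (N). The composition of the stages will always compute $f$ on the scheme. Initially, every stage is $y\mapsto\sigma_y$.

We treat loop zones by increasing rank. So when $E$ is treated, its flanks still have their original stages.

Fixing the contents of all other zones gives a *context*. It determines:

* the flanks $x,x'$, each a product of $K$ loops of $E$;
* the non-empty values $h_0$ of the variables before $x$;
* a word $o$, containing every variable, that expresses the output in terms of the variables after $x'$.

The set $S=xEx'$ is closed under concatenation. For $s\in S$, put $F(s)=h_0(\sigma_s(o))$. Then $F(s)=f(usv)$ for fixed $u,v$. So $F$ is streamable, and it is polyblind if $f$ is.

Write $s=x\dot s$ and $h=h_0\circ\sigma_x$. For each piece $\pi$, call $\hat\pi(s)=h(\pi(\dot s))$ a *segment*. Then $F$ is a fixed concatenation of constants and segments, in which every segment appears.

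Suppose that all heavy segments are periodic. Write
$$F=G_0H_1G_1\cdots H_NG_N,$$
where the $H_i$ are the occurrences of heavy segments and the $G_i$ are light. As long as some $H_iG_iH_{i+1}$ is periodic, merge it into a single $H$. The functions $H_i$ that remain are the *blocks*. Let $\rho_i$ be a root of $H_i$.

**Definition 14.** A context is *good* if its heavy segments are periodic and the length of each block is polyblind.

Goodness of a given context is decidable, by F2, F4 and the remark after Proposition 7.

**Proposition 15.** *If $f$ is polyblind, then every context is good.*

**Generic words.** Fix a context. A *family* is a sequence $s\,t^n\,\bar s$, for $n\ge0$, where $t\in S$ and $s,\bar s\in S\cup\{\varepsilon\}$ are not both empty. The flanks are there to make the next lemma hold from $n=0$ on.

**Lemma 16.** *Let $x$ be a product of $K$ loops of $E$, let $y\in E$, and let $g$ assign words to the variables. Then $g_n(X)=g(\sigma_{x(yx)^n}(X))$ is a polynomial sequence for every $X$. Consequently, every segment is polynomial along every family.*

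*Proof.* Write $x=x_1\cdots x_K$ and $X^{(j)}=\sigma_{x_1\cdots x_j}(X)$. Let $d(X)<K$ be the number of variables $X'\prec X$. Let $\mathcal G_X$ be the subgroup of the free group generated by $\Gamma$ and the words $Y^{(K)}$ with $Y\preceq X$ persistent.

We claim that $X^{(j)}\in\mathcal G_X$ whenever $d(X)<j\le K$, by induction along $\prec$.

* If $X$ is not persistent, then $X^{(j)}$ is a product of letters and words $X'^{(j-1)}$ with $X'\prec X$.
* If $X$ is persistent, then $X^{(K)}=l\,X^{(j)}\,r$, where $l,r$ are products of letters and words $X'^{(j)}$ with $X'\prec X$.

In both cases the claim follows.

The path $x(yx)^n$ ends with $x$ for every $n\ge0$. So each $g_n(X)$ is a fixed group expression in letters and the $g_n(Y)$ with $Y\preceq X$ persistent. For persistent $Y$ we have
$$g_{n+1}(Y)=g_n(l_Y(yx))\;g_n(Y)\;g_n(r_Y(yx)).$$
The first assertion now follows from Lemma 5, by induction along $\prec$.

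Consider a family $st^n\bar s$. If $s\ne\varepsilon$, then $s$ and $t$ both end with $x'$, and we apply the first assertion to $x'$. If $s=\varepsilon$, then $t^n\bar s$ consists of $x(\dot tx)^n$ followed by a fixed loop, and we apply it to $x$. In both cases the values of the variables are polynomial. By (2) and Lemma 5, so are the sides. ∎

A property of words in $S$ is *closed* if, along each family, it holds for all $n$ or for only finitely many. Let $H$ be a concatenation of segments and constants. By Lemmas 5 and 16, "$H(s)\in\mathrm{Fact}(\rho)$" and "$|H(s)|\le c$" are closed properties. They are also regular, by F1.

If one word of a family violates some closed properties, then almost all words of that family violate them. We use this repeatedly.

**Lemma 17.** *If each of finitely many closed properties fails somewhere on $S$, then one word of $S$ violates them all.*

*Proof.* By induction, let $s$ violate all but the last property, and let $t$ violate the last. For large $m$, the word $s^m$ violates all but the last, and $s^mt$ violates the last. So $s^mt^n$ violates them all for large $n$. ∎

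The next lemma is where the analysis of inversions enters.

**Lemma 18.** *Suppose that $F$ is polyblind. Take finitely many closed regular properties, each failing somewhere on $S$. There are a regular set $S_0\subseteq S$ closed under concatenation, a word $c\in S$, and a number $p\ge1$ such that:*

1. *every word of $S_0$ violates all the properties;*
2. *$(c^asc^b)^{pm}\in S_0$ for all $s\in S$, $a,b\ge2$ and $m\ge1$;*
3. *on $S_0$ we have $F=F_1\cdots F_k$, where each $F_j$ is polyblind and is light or periodic.*

*Proof.* Take a blind transducer for $F$, normalized over $G_\nu$. Choose a morphism $\mu$ into a finite monoid that refines $\nu$, recognizes $S$ and the given properties, and determines the types of all paths of $G_\nu$ labelled by a word.

Let $s$ violate all the properties, and let $s_1\in S$ map into the minimal ideal of $\mu(S)$. For suitable large $n,m$, the word $c=(ss_1^n)^m$ violates them all, and $\mu(c)$ is an idempotent of that ideal. Put $T=\mu^{-1}(\mu(c))$ and $S_0=cTc$. Item 1 is clear. The set $\mu(c)\mu(S)\mu(c)$ is a group, and taking its order as $p$ gives item 2.

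On the inputs $ctc$ with $t\in T$, the two copies of $c$ label fixed paths, and $t$ labels a loop of a fixed type. These inputs therefore belong to a scheme with a single loop zone. On it, $F$ is a fixed concatenation of letters and values of pieces, in the sense of Section V.

A piece that is not inverted contains only parameters of constant value, so its value is light. An inverted piece has periodic value by Proposition 9, since $F$ is streamable. ∎

We also need a fact about rational series, proved in the appendix by the construction of [3].

**Lemma 19.** *If a product of finitely many $\mathbb Q$-rational series vanishes on a regular language, then that language has a finite regular partition on each class of which one factor vanishes.*

**Proof of Proposition 15.**

*Step 1: heavy segments are periodic.* First let $\lambda$ be a side such that $\hat\lambda$ is heavy. Apply Lemma 18 with no properties. Let $C|s|$ bound the total length of the light $F_j$.

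For each root $\rho$ of a periodic $F_j$, consider the closed property "$\hat\lambda(s)\in\mathrm{Fact}(\rho)$". Suppose that each of these fails somewhere, and let $s$ violate them all. Since $\hat\lambda$ is heavy, there is $s_*\in S$ with $|\lambda(\dot s_*)|>(C+1)|s_*|$. Put
$$t=(c^a\,s\,s_*^{\,n}\,c^b)^{pm},$$
choosing $a,b,n,m$ large, in this order. Then $t$ belongs to $S_0$ and violates all the properties. By superadditivity, $|\lambda(\dot t)|>C|t|$.

By (2), the output $F(t^M)$ contains the disjoint factors
$$I_n=h_0\big(\sigma_{x(\dot tx)^n}(\lambda(\dot t))\big),\qquad 0\le n<M.$$
Each has length at least $|\lambda(\dot t)|$. They form a polynomial sequence by Lemma 16, and $I_0=\hat\lambda(t)$. So from some $n_0$ on, no $I_n$ lies inside a periodic $F_j$.

At most $k$ of the $I_n$ contain a boundary between the $F_j$. The others, from $n_0$ on, lie inside light $F_j$. Hence $(M-n_0-k)\,|\lambda(\dot t)|\le CM|t|$, which is false for large $M$. So $\hat\lambda$ is periodic.

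A non-persistent variable occurs in some side of $x$. By (2), its segment at $s$ is a factor of the segment of that side at $ss$. If the former is heavy, then so is the latter, and both are periodic.

*Step 2: block lengths are blind on a subset.* Let $m_0=2\max_j|\rho_j|$. Apply Lemma 18 to the properties
$$|H_j(s)|\le m_0\qquad\text{and}\qquad (H_jG_jH_{j+1})(s)\in\mathrm{Fact}(\rho_j).$$
Each fails somewhere, by the construction of the blocks. Fix a block $H_i$, and put $\rho=\rho_i$ and $Q=|H_i|$.

Consider an occurrence in $F(s)$ of a word of $\mathrm{Fact}(\rho)$ of length at least $|\rho|$. It has a unique maximal extension in $\mathrm{Fact}(\rho)$, which we call its *run*. For $s\in S_0$, let $\bar Q(s)$ be the length of the run of $H_i(s)$. Let $B_j(s)$ be the length of the run of $F_j(s)$, or $0$ if that run is undefined.

The length of a run is a regular function of the output with the occurrence marked. So $\bar Q$ is polyregular and each $B_j$ is polyblind.

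The run of $H_i(s)$ covers fewer than $m_0$ letters of each neighbouring block. Otherwise, by Fine and Wilf, the two blocks and the word between them would form a periodic word, contrary to item 1 of Lemma 18. So the number $\bar Q-Q$ of letters by which the run extends the block is polyregular and light, hence regular.

There is a constant $C$ such that, whenever $s\in S_0$ and $Q(s)>C|s|$, the block overlaps some periodic $F_j(s)$ enough for Fine and Wilf to apply. Then $\bar Q(s)=B_j(s)$. Thus the rational series
$$R=\prod_j(\bar Q-B_j)$$
vanishes at every such $s$.

Write $R(s)=\alpha M(s)\beta$ with matrices of dimension $D$. Choose $c'\in S_0$ such that $M(c')$ has minimal rank. We claim that $Q$ is blind on $S_0c'$.

If $Q$ is light on $S_0c'$, then it is regular there. Otherwise, let $s,t\in S_0c'$. By minimality, $M(t)$ acts invertibly on the row space of $M(c')$, which contains $\alpha M(s)$. By Cayley–Hamilton, $R(s)$ is a linear combination of $R(st),\dots,R(st^D)$.

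For every piece $\pi$ and all loops $y,y'\in E$, we have $|\pi(yy')|\ge|\pi(y')|$. Hence $Q(st^n)\ge Q(t)/\kappa$ for $n\ge1$, where $\kappa\ge1$ bounds the lengths of the words $h(X)$. Choose $t$ with $|t|\ge|s|$ and $Q(t)>\kappa C(D+1)|t|$. Then $R(st^n)=0$ for $1\le n\le D$, so $R(s)=0$.

Thus $R$ vanishes on $S_0c'$. By Lemma 19, $Q$ is piecewise of the form $B_j-(\bar Q-Q)$ there. This proves the claim.

*Step 3: block lengths are polyblind.* Let $Q(s)=O(|s|^d)$. By Lemma 16, $Q$ is a polynomial of degree at most $d$ along every family. Interpolating in one exponent at a time, we can write $Q(s)$ as a fixed rational combination of the values
$$Q\big((c^asc^b)^{pm}\,c'^{\,n}\big),\qquad 2\le a,b\le d+2,\quad 1\le m,n\le d+1.$$
Each argument is a regular function of $s$ with values in $S_0c'$. So $Q$ is blind on $S$, and it is polyblind by F5. ∎

**From good contexts to polyblind stages.** Let $\mu$ be a morphism into a finite monoid that recognizes $E$ and determines the set of symbols in every piece. View $y\in E$ as a path of $G_\mu$, and let $y^\circ$ be its rearrangement from Lemma 6. Then $\mu(y^\circ)=\mu(y)$, so $y^\circ\in E$.

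Define $\theta^\mu(y)$ from $\sigma_y$ by replacing each heavy piece $\pi(y)$ with $\widetilde\pi(y^\circ)$, where $\widetilde\pi$ is given by Proposition 7.

**Proposition 20.** *Each $\theta^\mu$ is a stage and is polyblind. If all contexts are good, then for some $\mu$, using $\theta^\mu$ in zone $E$ leaves the computed function unchanged.*

*Proof.* The words $\widetilde\pi(y^\circ)$ and $\pi(y)$ contain the same symbols, so (N) is preserved. Light pieces are regular. By Proposition 7, it remains to consider the exponents $N_i(y^\circ)$. They are polyregular in $y$, hence streamable.

The matrices of a trim $\mathbb N$-automaton of polynomial growth have only $0$ and roots of unity as eigenvalues. Let $n_j(y)$ be the counts of Lemma 6. Once each $n_j(y)$ is fixed exactly if small, and modulo a constant if large, $N_i(y^\circ)$ is a polynomial in these counts. It is therefore blind, and polyblind by F5.

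For the second assertion, consider the space spanned by the constant $1$ and the letter counts $y\mapsto|\pi(y)|_a$, over all pieces $\pi$ and symbols $a$. Its blind elements form a finite-dimensional subspace $\mathcal B$, which contains the letter counts of light pieces.

By F4, a basis of $\mathcal B$ consists of polynomials in finitely many regular numerical functions. For a fine enough $\mu$, each of these functions is a sum of weights over the edges of $G_\mu$. For such $\mu$, every function in $\mathcal B$ takes the same value at $y$ and $y^\circ$. Refine $\mu$ so that it also determines the first and last $\ell$ symbols of each heavy piece, with $\ell$ from Proposition 7.

Fix a context and $y\in E$. Every segment of $xyx'$ is a fixed concatenation of constants and words $h(\pi(y))$, and every piece occurs in some segment. A heavy piece $\pi$ occurs only in heavy segments, hence only in blocks. So $h\circ\pi$ is periodic, and Proposition 7 gives $h(\widetilde\pi(y^\circ))=h(\pi(y^\circ))$.

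Consider a block with root $\rho$, and replace its heavy pieces one at a time. The words $h(\pi(y))$ and $h(\pi(y^\circ))$ lie in $\mathrm{Fact}(\rho)$. By Proposition 7, they are either equal or share a prefix and a suffix of length at least $|\rho|$. So the block stays in $\mathrm{Fact}(\rho)$ and keeps its first $|\rho|$ letters.

Let $Q(y)$ be the original length of the block. Light pieces have the same letter counts at $y$ and $y^\circ$, so the new length is $Q(y^\circ)$. The context is good, so $Q\in\mathcal B$ and $Q(y^\circ)=Q(y)$. Hence the block is unchanged, and so is the output. ∎

**Deciding blind definability.** To treat a zone, run two searches in parallel.

* Enumerate the contexts, looking for one that is not good.
* Enumerate the morphisms $\mu$, looking for one such that $\theta^\mu$ leaves the function unchanged. This is decidable by F3 and F6.

By Proposition 20, one of the searches succeeds. If the first does, then $f$ is not polyblind, by Proposition 15. If the second does, adopt $\theta^\mu$ and move to the next zone.

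When all loop zones have been treated, all stages are polyblind, and F6 gives a blind transducer for $f$ on the scheme. Doing this for every scheme of Lemma 3 proves Theorem 2. ∎

## VIII. Conclusions

Both membership problems between polyblind and streamable functions are decidable, over arbitrary alphabets. The link between the classes is the condition on inversions: a subroutine whose result arrives too late can only contribute to a periodic word whose root is already known.

We have no useful complexity bounds. The first algorithm relies on equivalence of copyful SSTs, and the second also on two unbounded searches.

The two problems remain open when the input is an arbitrary polyregular function. A further difficulty there comes from outputs such as $ab\,a^2b\cdots a^nb$. They are not periodic, but they can still be produced in essentially different ways, so inversions would have to allow more than periodicity.

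## Appendix

*Proof of Lemma 6.* Let the graph have $N$ vertices. Scan $\gamma$, appending each edge to a stored path. When the stored path reaches length $N^2$, cut it into $N$ portions of $N$ edges.

At most $N-1$ edges enter a vertex for the first time, so some portion contains no such edge. This portion contains a non-empty closed subpath. Delete it, and increment a counter for that closed path. The set of visited vertices does not change.

At the end, reinsert all copies of each deleted closed path at the first visit of its base vertex. The stored path ranges over a finite set, which gives the regular partition and shows that the counters are regular. ∎

The next lemma is used in the proof of Proposition 7.

**Lemma 21.** *For a polyregular $W:L\to A^*$, one can compute $c\ge1$ with the following property for all $B\subseteq A$. If a word of $W(L)$ has a factor in $B^c$, then there is $t\in B^+$ with $|t|\le c$ all of whose powers are factors of words of $W(L)$.*

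*Proof.* The property persists when $c$ is increased, so we may fix $B$.

Suppose first that $W$ is regular. An output position can be designated by a finite annotation of one input position. So there is a regular function that takes an input with two designated output positions and returns the factor between them, provided that this factor lies in $B^+$.

Normalize this function and apply Lemma 3. If one of its outputs has length $N$, for a large enough computable $N$, then some loop $y$ emits a letter. By Lemma 4, there is a trace $t$ of $(y,y)$, of length at most $2N$, all of whose powers occur in outputs. Take $c=2N$.

In general, use induction on the nesting depth. Restrict each called function to the regular set of marked inputs on which it is actually called. Let $c'$ work for all these functions. If one of them produces a factor in $B^{c'}$, which is decidable, we are done.

Otherwise, modify the result of each call. Keep it if it lies in $B^*$. If not, replace it by its longest prefix in $B^*$, a new separator, and its longest suffix in $B^*$. The modified result has bounded length and is a regular property of the marked input.

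We obtain a regular function whose outputs have the same factors in $B^*$ of length at least $c'$ as those of $W$. Apply the first case to it, and take the larger constant. ∎

*Proof of Proposition 7.* Take $c$ from Lemma 21 and put $\ell=c^2$. Let $G$ be the graph whose vertices and edges are the factors of length $\ell$ and $\ell+1$ of words in $W(L)$. An edge goes from its prefix to its suffix and is labelled by its last letter. This graph is computable by F1. Let $N$ be its number of vertices.

If $|W(v)|<\ell$, put $\widetilde W(v)=W(v)$. Otherwise, $W(v)$ consists of its first $\ell$ letters followed by the label of a path $\gamma$. Obtain $\widetilde W(v)$ by replacing $\gamma$ with $\gamma^\circ$. This gives item 1, using F4 for streamability.

Let $\mathcal E$ state that the labels of any two closed paths of length at most $2N$, based at the same vertex, commute.

For item 2, cut a factor $d$ of length $\ell$ into $c$ portions of length $c$. Consider a portion $b$, with set of letters $B$. Lemma 21 gives a word $t\in B^+$ with $|t|\le c$ such that all powers of $h(t)$ lie in $\mathrm{Fact}(\rho)$. By Fine and Wilf,
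$$|\rho|\le|h(t)|\le c\,|h(b)|.$$
Summing over the portions gives $|h(d)|\ge|\rho|$.

The last $|\rho|$ letters of $h(d)$ therefore form a conjugate $\rho_d$ of $\rho$. An edge from $d$ to $d'$ with label $a$ satisfies $\rho_d\,h(a)=h(a)\,\rho_{d'}$. So the image of any closed path at $d$ commutes with the primitive word $\rho_d$, and is a power of it. Hence $h$ satisfies $\mathcal E$.

For item 3, we show that two paths with the same endpoints and the same multiset of edges have the same image under $h$. They pass between strongly connected components by the same edges, in the same order. So it suffices to treat paths inside one component.

Fix a vertex $d$ of that component. For each vertex $b$ in it, fix shortest paths $p_b$ from $d$ to $b$ and $q_b$ from $b$ to $d$. Consider the closed paths $p_bq_b$, and $p_b\,e\,q_{b'}$ for each edge $e$ from $b$ to $b'$. By $\mathcal E$, their images generate an abelian subgroup of the free group. By telescoping, this subgroup contains the image of every closed path at $d$.

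Now let $\gamma,\gamma'$ go from $b$ to $b'$ with the same multiset of edges. The images of $p_b\gamma q_{b'}$ and $p_b\gamma' q_{b'}$ are commuting words of equal length, so they are equal. Cancelling shows that $\gamma$ and $\gamma'$ have the same image. ∎

*Proof of Lemma 19.* Take a joint linear representation $R_j(w)=\alpha M(w)\beta_j$ of the series [4], and a deterministic automaton for the language. For each state $q$, let $Z_q$ be the Zariski closure of the set of vectors $\alpha M(w)$ such that $w$ leads to $q$.

For a letter $a$, the matrix $M(a)$ maps each irreducible component of $Z_q$ into some component of $Z_{qa}$. Choose one such component in each case, and choose an initial component containing $\alpha$. This defines a finite deterministic automaton whose state after reading $w$ is a component containing $\alpha M(w)$.

If $q$ is final, then the product of the linear forms $\beta_j$ vanishes on $Z_q$. So on each irreducible component of $Z_q$, one of these forms vanishes. The states of the new automaton give the required partition. ∎
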